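\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{An Elementary Counterexample to the Markovity Conjecture\\
for the Two-Receiver Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short disproof of the \emph{Markovity Conjecture} of Gohari, Liu and Nair on the optimizers of the dual form of Marton's inner bound.
The conjecture was first refuted by Liu and Huang, using structural reductions and a computer-certified global optimization.
Our counterexample is an explicit perturbation of a channel with two identical receivers.
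It has a ternary input, strictly positive transition probabilities, and either binary or ternary outputs.
We show that a nonrectangular $2\times2$ auxiliary law beats every Markov law by a fixed margin.
The proof uses the chain rule, Taylor's theorem and Pinsker's inequality, and it can be checked by hand.
\end{abstract}

\section{Introduction}

Let $T$ be a two-receiver broadcast channel~\cite{cover} with input $X\in\cX$, outputs $Y$ and $Z$, and marginals $W_Y(y|x)$ and $W_Z(z|x)$.
Given $\alpha\in[0,1]$ and $c\in\mathbb R^{\cX}$, the dual functional for the sum rate of Marton's inner bound~\cite{marton} is
\begin{equation}
\begin{aligned}
G_\alpha(p;c)&=-\alpha H(Y)-(1-\alpha)H(Z)+I(U;Y)+I(V;Z)-I(U;V)+\E[c_X],\\
F_\alpha(T;c)&=\sup_{p(u,v,x)}G_\alpha(p;c).
\end{aligned}
\label{eq:functional}
\end{equation}
Here $(U,V)-X-(Y,Z)$ is a Markov chain, and $U$ and $V$ take values in finite sets of any size.
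Call $p$ a \emph{Markov law} if it also satisfies
\begin{equation}
U-X-V.
\label{eq:markov}
\end{equation}
The \emph{Markovity Conjecture} of Gohari, Liu and Nair \cite[Conjecture~2]{gln} asserts that $F_\alpha(T;c)$ is always attained by a Markov law.

Liu and Huang~\cite{lh} refuted the conjecture with two strictly positive channels on ternary alphabets.
Their proof first passes from Markov laws to deterministic encoders $X=f(U,V)$ that are \emph{rectangular}, meaning that each fiber of $f$ is a product set.
This step uses a cardinality bound, a determinism argument and a full-support theorem.
They then reduce the rectangular encoders to a finite list and bound each one by interval branch-and-bound.
Huang, Liu and Liu~\cite{hll} gave another computer-certified example and used it to show that Marton's inner bound is not tight.

We reach the conclusion of~\cite{lh},
\begin{equation}
\sup_{p:\,U-X-V}G_\alpha(p;c)<F_\alpha(T;c),
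\label{eq:goal}
\end{equation}
with a different channel, for which neither the reductions nor a computer are needed.
The idea is to break a tie.
When both receivers see the same suitably chosen channel, some non-Markov laws are exactly as good as the best Markov laws.
We move the two receivers apart by a small amount $\varepsilon$, so that each auxiliary variable can earn a gain of order $\varepsilon$.
One non-Markov law earns both gains, while a nearly optimal Markov law can earn essentially only one of them.

The $2\times2$ encoder pattern that we use is the one found in~\cite{lh}.
The tie comes from making $U$ and $V$ independent given the output, as in Costa's choice of auxiliary for dirty-paper coding~\cite{costa}.
The same conditional dependence appears as a penalty for common deterministic outputs in \cite[Section~II]{hll}.
No result of these papers is used in the proof.

\section{Relating Markovity and Overlap}
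\label{sec:tools}

This section gives two estimates for the unperturbed channel.
The counterexample itself is in Section~\ref{sec:counter}.
Logarithms are natural, $h$ is the binary entropy function, and $\ell(r)=\log\frac{r}{1-r}=-h'(r)$.
We use Pinsker's inequality \cite[Lemma~11.6.1]{ct} in the form $D(P\Vert Q)\ge2\,(P(A)-Q(A))^2$, valid for every event $A$.

Let $\cX=\{-1,0,1\}$, and let $S\in\{0,1\}$ be generated from $X$ alone according to
\begin{equation}
\PP(S=1|X=x)=w_x:=\tfrac12+0.49\,x.
\label{eq:base}
\end{equation}
Define the \emph{defect} of a law $p(u,v,x)$ by
\[
\Delta=I(X;S|U,V)+I(U;V|S)\ge0.
\]
By the chain rule,
\begin{equation}
I(U;S)+I(V;S)-I(U;V)=I(U,V;S)-I(U;V|S)=I(X;S)-\Delta.
\label{eq:defect}
\end{equation}
Put $r_U=\PP(S=1|U)$ and $q_U=\PP(X=0|U)$, and define $r_V,q_V$ in the same way.
The two \emph{gains} are
\[
\Gamma_U=\E[q_U\,\ell(r_U)],\qquad \Gamma_V=-\E[q_V\,\ell(r_V)].
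\]
They will be the first-order terms of $G_\alpha$ under our perturbation.
Finally, for $x\ne x'$ define the \emph{overlaps}
\[
e_U(x,x')=\sum_u\min\{p(u,x),p(u,x')\},\qquad
e_V(x,x')=\sum_v\min\{p(v,x),p(v,x')\},
\]
which measure how often each auxiliary confuses $x$ with $x'$, and set
\[
m=\min\{e_U(0,1),\,e_V(0,-1)\}.
\]
The \emph{reflection} $(U,V,X,S)\mapsto(V,U,-X,1-S)$ preserves \eqref{eq:markov}, \eqref{eq:base}, $\Delta$ and $m$, and it exchanges the two gains.

\begin{lemma}[Gain requires overlap]
\label{lem:gain}
Every law $p(u,v,x)$ satisfies
\[
\Gamma_U\le\min\{0.6,\ 5e_U(0,1)\},\qquad
\Gamma_V\le\min\{0.6,\ 5e_V(0,-1)\}.
\]
In particular, $\Gamma_U+\Gamma_V\le\min\{1.2,\ 0.6+5m\}$.
\end{lemma}

Appendix~\ref{app:gain} derives this from elementary bounds on the logarithm.
A total gain above $0.6$ thus requires $U$ to confuse $0$ with $1$, and $V$ to confuse $0$ with $-1$.
The next lemma shows that a Markov law must pay for this in its defect.

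\begin{lemma}[Markov overlap forces a defect]
\label{lem:markov}
Every Markov law satisfies $\Delta\ge10^{-6}m^4$.
\end{lemma}

The proof is in Appendix~\ref{app:markov}.
To see the idea, suppose that $\Delta=0$ and $m>0$.
Then $(U,V)$ determines $X$, and under \eqref{eq:markov} each pair of inputs must be told apart by $U$ alone or by $V$ alone.
Up to reflection, it follows that $U$ reveals whether $X=-1$, and $V$ tells $0$ from $1$.
These two tests give a $2\times2$ table in which one row carries the input $-1$ and the other two cells carry $0$ and $1$.
Since $w_0\ne w_1$, the table cannot have rank one both given $S=0$ and given $S=1$.
This contradicts $I(U;V|S)=0$.

\section{Counterexamples}
\label{sec:counter}

\subsection{Binary outputs}

Fix $0<\varepsilon\le10^{-15}$.
With rows indexed by $x=-1,0,1$ and columns by the outputs $0,1$, let
\begin{equation}
W_Y=\begin{pmatrix}0.99&0.01\\ \frac12-\varepsilon&\frac12+\varepsilon\\ 0.01&0.99\end{pmatrix},
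\qquad
W_Z=\begin{pmatrix}0.99&0.01\\ \frac12+\varepsilon&\frac12-\varepsilon\\ 0.01&0.99\end{pmatrix},
\label{eq:channel}
\end{equation}
and let $T(y,z|x)=W_Y(y|x)W_Z(z|x)$.
Choose
\begin{equation}
\alpha=\tfrac12,\qquad c_x=h(w_x).
\label{eq:parameters}
\end{equation}
Let $p^*$ be the law with $U,V\in\{0,1\}$ and $X=f(U,V)$, where, with rows indexed by $u$,
\begin{equation}
f(u,v)=u-v=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\qquad
p^*_{UV}=\frac1{200}\begin{pmatrix}1&50\\50&99\end{pmatrix}.
\label{eq:candidate}
\end{equation}
The fiber $f^{-1}(0)$ is the diagonal, so $f$ is not rectangular, and $I(U;V|X)=\frac12h(0.01)>0$.

\begin{theorem}
\label{thm:main}
For the channel \eqref{eq:channel} and the parameters \eqref{eq:parameters},
\[
\sup_{p:\,U-X-V}G_\alpha(p;c)\le0.631\,\varepsilon<0.636\,\varepsilon\le G_\alpha(p^*;c).
\]
Hence \eqref{eq:goal} holds and the Markovity Conjecture is false.
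\end{theorem}

\begin{proof}
\emph{Expansion.}
Since $\E[c_X]=H(S|X)$, every law $p$ satisfies
\[
G_\alpha(p;c)=\tfrac12H(Y)+\tfrac12H(Z)-H(Y|U)-H(Z|V)-I(U;V)+H(S|X).
\]
With $r=\PP(S=1)$ and $q=\PP(X=0)$, the four output entropies are
\begin{align*}
H(Y)&=h(r+\varepsilon q),& H(Y|U)&=\E\,h(r_U+\varepsilon q_U),\\
H(Z)&=h(r-\varepsilon q),& H(Z|V)&=\E\,h(r_V-\varepsilon q_V).
\end{align*}
Expand each to first order in $\varepsilon$.
All arguments stay in $[0.01,0.99]$, where $|h''|\le102$, so each remainder is at most $51\varepsilon^2$ in absolute value.
The terms of order zero in $G_\alpha$ add up to $-\Delta$ by \eqref{eq:defect}, and the linear terms of $H(Y)$ and $H(Z)$ cancel.
Therefore
\begin{equation}
G_\alpha(p;c)=-\Delta+\varepsilon(\Gamma_U+\Gamma_V)+R,
\qquad |R|\le153\,\varepsilon^2\le0.001\,\varepsilon.
\label{eq:expansion}
\end{equation}

\emph{Markov laws.}
If $m\le0.006$, then $\Gamma_U+\Gamma_V\le0.63$ by Lemma~\ref{lem:gain}.
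If $m>0.006$, then Lemma~\ref{lem:markov} gives $\Delta>1.296\times10^{-15}>\varepsilon$, while $\Gamma_U+\Gamma_V\le1.2$.
In both cases \eqref{eq:expansion} gives $G_\alpha(p;c)\le0.631\,\varepsilon$.

\emph{The law $p^*$.}
From \eqref{eq:base} and \eqref{eq:candidate},
\[
p^*(u,v,S=0)=\frac1{400}\begin{pmatrix}1&99\\1&99\end{pmatrix},
\qquad
p^*(u,v,S=1)=\frac1{400}\begin{pmatrix}1&1\\99&99\end{pmatrix}.
\]
Both matrices have rank one and $X$ is a function of $(U,V)$, so $\Delta=0$.
The row sums show that the odds of $S=1$ are $0.02$ given $U=0$ and $1.98$ given $U=1$.
The column sums give the reciprocal odds for $V=0$ and $V=1$.
The event $X=0$ consists of the cells $(0,0)$ and $(1,1)$, of masses $0.005$ and $0.495$.
Hence
\[
\Gamma_U+\Gamma_V=2\,(0.005\log0.02+0.495\log1.98)=\log2-h(0.01)>0.637,
\]
because $\log2>0.6931$ and $h(0.01)\le0.01\,(1+\log100)<0.0561$.
Now \eqref{eq:expansion} gives $G_\alpha(p^*;c)\ge0.636\,\varepsilon$.
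\end{proof}

\subsection{Ternary outputs}

The examples of~\cite{lh} have three output symbols at each receiver.
To obtain the same alphabets, let each receiver in \eqref{eq:channel} replace the output $1$ by an independent uniform element of $\{1,2\}$.
The new $3\times3$ marginals are strictly positive and have distinct rows.
The mutual informations in \eqref{eq:functional} do not change, and $\frac12H(Y)+\frac12H(Z)$ increases by $\E[w_X]\log2$.
With $c_x=h(w_x)+w_x\log2$, every law therefore has the same value of $G_\alpha$ as before, and Theorem~\ref{thm:main} holds for this channel too.

\section{Concluding Remarks}

Theorem~\ref{thm:main} also refutes the rectangular form of the conjecture, by the easy half of the equivalence discussed in~\cite{gln,lh}.
Indeed, suppose that $p$ has a deterministic rectangular encoder.
The Markov law $p(x)p(u|x)p(v|x)$ has the same encoder and the same $(U,X)$ and $(V,X)$ marginals.
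For both laws,
\[
I(U;V)=I(U;X)+I(V;X)-H(X)+I(U;V|X),
\]
so the Markov law is at least as good.
Thus $G_\alpha(p;c)\le0.631\,\varepsilon$.

The alphabets in \eqref{eq:channel} are the smallest for which \eqref{eq:goal} can hold.
Geng, Jog, Nair and Wang~\cite{gjnw} proved that
\[
I(U;Y)+I(V;Z)-I(U;V)\le\max\{I(X;Y),I(X;Z)\}
\]
whenever $X$ is binary, and the same inequality follows from data processing when an output is constant.
In those cases it is optimal to take one auxiliary equal to $X$ and the other constant.

We have chosen the constants for ease of checking.
The margin that we prove, $5\times10^{-18}$ nats at $\varepsilon=10^{-15}$, is much smaller than the margins certified for the channels of~\cite{lh,hll}.
Our argument concerns the one-letter functional only, and it does not reprove the sub-optimality of Marton's inner bound established in~\cite{hll}.

\begin{thebibliography}{9}

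\bibitem{cover}
T.~M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, no.~1, pp.~2--14, 1972.

\bibitem{marton}
K.~Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~3, pp.~306--311, 1979.

\bibitem{gln}
A.~Gohari, Yi~Liu, and C.~Nair, ``A conjecture regarding the optimizers of Marton's inner bound for the two-receiver broadcast channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory (ISIT)}, 2025.

\bibitem{lh}
Yanxiao Liu and M.~Huang, ``Counterexamples to the Markovity conjecture for the two-receiver broadcast channel,'' arXiv:2608.13170, 2026.

\bibitem{hll}
M.~Huang, Yanxiao Liu, and Yi~Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.

\bibitem{costa}
M.~H.~M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, pp.~439--441, 1983.

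\bibitem{ct}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{gjnw}
Y.~Geng, V.~Jog, C.~Nair, and Z.~V. Wang, ``An information inequality and evaluation of Marton's inner bound for binary input broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~7, pp.~4095--4105, 2013.

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:gain}}
\label{app:gain}

\begin{proof}
Fix $u$ with $p(u)>0$, and write $\pi_x=p(x|u)$, $r=\PP(S=1|U=u)$ and $t=r/(1-r)$.
By \eqref{eq:base},
\[
\pi_0\le2(1-r),\qquad 2r-1\le\pi_1,\qquad t\le99.
\]
The maximum of $\log t-0.3t$ over $t>0$ is $\log(10/3)-1<0.3$.
So $\ell(r)=\log t$ satisfies
\[
\log t\le0.3(1+t)=\frac{0.3}{1-r},\qquad
\log t\le t-1\le\frac{\pi_1}{1-r},\qquad
\log t\le\log99<5.
\]
Multiplying by $\pi_0$ gives $\pi_0\,\ell(r)\le\min\{0.6,\,2\pi_1,\,5\pi_0\}$.
Averaging over $u$ proves the bound on $\Gamma_U$.
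The bound on $\Gamma_V$ follows by reflection.
\end{proof}

\section{Proof of Lemma \ref{lem:markov}}
\label{app:markov}

\begin{proof}
Put $\tau=\sqrt{5\Delta}$ and $p_x=\PP(X=x)$, and note that $m\le p_x$ for all three $x$.
Since $5\cdot440^2<10^6$, it suffices to show that $m^2\le440\tau$.
This is clear if $m\le\tau$, so assume $m>\tau$.

\emph{Step 1: each pair of inputs is nearly separated by one auxiliary.}
Fix $x\ne x'$.
Every real $\mu$ satisfies $(x-\mu)^2+(x'-\mu)^2\ge\frac12$, so Pinsker's inequality gives
\[
\Delta\ge I(X;S|U,V)\ge2\,(0.49)^2\,\E\bigl[(X-\E[X|U,V])^2\bigr]
\ge\frac15\sum_{u,v}\min\{p(u,v,x),p(u,v,x')\}.
\]
By \eqref{eq:markov}, $p(u,v,x)=p(u,x)p(v|x)\ge p(u,x)p(v,x)$, and likewise for $x'$.
The last sum is therefore at least $e_U(x,x')\,e_V(x,x')$, so one of these two overlaps is at most $\tau$.
For the pairs $\{0,1\}$ and $\{0,-1\}$, the assumption $m>\tau$ decides which one.
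For the pair $\{1,-1\}$, we may assume by reflection that it is $e_U$.
Thus
\begin{equation}
e_V(0,1)\le\tau,\qquad e_U(0,-1)\le\tau,\qquad e_U(1,-1)\le\tau.
\label{eq:separated}
\end{equation}
Define an event $A$ determined by $U$, an event $B$ determined by $V$, and their error-free versions:
\begin{align*}
A&=\{\PP(X=-1|U)>\tfrac12\},& A^*&=\{X=-1\},\\
B&=\{\PP(X=1|V)>\PP(X=0|V)\},& B^*&=\{X=1\}\cup(B\cap A^*).
\end{align*}
By \eqref{eq:separated}, their symmetric differences satisfy
\begin{equation}
\begin{aligned}
\PP(A\oplus A^*)&=\sum_u\min\{p(u,-1),\,p(u,0)+p(u,1)\}\le2\tau,\\
\PP(B\oplus B^*)&=e_V(0,1)\le\tau.
\end{aligned}
\label{eq:close}
\end{equation}

\emph{Step 2: two determinants are small.}
For $s\in\{0,1\}$ and events $J,K$, write $P_s(J)=\PP(J\cap\{S=s\})$ and let
\[
C_s(J,K)=\PP(S=s)\,P_s(J\cap K)-P_s(J)\,P_s(K).
\]
This is the determinant of the $2\times2$ table of $P_s$-masses cut out by $J$ and $K$.
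It is symmetric in $J$ and $K$.
It also equals $\E[\one_J\,\xi]$, where $\xi=\one_{\{S=s\}}\bigl(\PP(S=s)\one_K-P_s(K)\bigr)$ lies in $[-1,1]$.
So altering either event on a set of probability $\eta$ changes $C_s$ by at most $\eta$.

Apply Pinsker's inequality to the laws $p_{UVS}$ and $p_S\,p_{U|S}\,p_{V|S}$ and the event $A\cap B\cap\{S=s\}$.
It gives $|C_s(A,B)|\le\sqrt{I(U;V|S)/2}\le\tau$.
By \eqref{eq:close},
\begin{equation}
|C_s(A^*,B^*)|\le4\tau\qquad(s=0,1).
\label{eq:small}
\end{equation}

\emph{Step 3: evaluating the determinants.}
The events $A^*$ and $B^*$ cut out the four cells $A^*\cap B$, $A^*\setminus B$, $\{X=1\}$ and $\{X=0\}$.
Let $a$ and $b$ be the probabilities of the first two, so that $a+b=p_{-1}$.
By \eqref{eq:base},
\[
C_1(A^*,B^*)=0.01\bigl(\tfrac12ap_0-0.99\,bp_1\bigr),\qquad
C_0(A^*,B^*)=0.99\bigl(\tfrac12ap_0-0.01\,bp_1\bigr).
\]
Hence \eqref{eq:small} gives
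\[
0.99\,bp_1-\tfrac12ap_0\le400\tau,\qquad
\tfrac12ap_0-0.01\,bp_1\le5\tau.
\]
Adding these yields $bp_1\le420\tau$, and the second inequality then yields $ap_0\le20\tau$.
Therefore
\[
m^2\le m\,p_{-1}=ma+mb\le ap_0+bp_1\le440\tau.\qedhere
\]
\end{proof}

\end{document}
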